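\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title[Mod 2 Khovanov homology and mutation]
{Mod 2 Khovanov homology under genus 2 mutation and cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

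\begin{abstract}
Khovanov homology with mod 2 coefficients is unchanged by Conway mutation.
Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite left open whether it is
also unchanged by genus 2 mutation. We show that it is not, even for cables of
Conway mutants: for every odd $n\ge3$ there are Conway mutant knots whose
$n$-strand cables have different mod 2 Khovanov homology. This answers a
question of Morton and Ryder, and shows that colored Khovanov homology, unlike
the colored Jones polynomial, can detect Conway mutation. We also construct a
single pair of genus 2 mutant knots whose Khovanov homologies differ over every
field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mutation has long served as a test of what a knot invariant can see. In a
\emph{Conway mutation}, a ball whose boundary meets the knot in four points is
rotated through the angle $\pi$. In a \emph{genus 2 mutation}, $S^3$ is reglued
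by the hyperelliptic involution along a closed genus 2 surface that misses the
knot. The Jones polynomial sees neither operation, and Morton and Traczyk
\cite{MT} showed that it does not even distinguish satellites of Conway mutants.

Khovanov homology \cite{Kh1} is more sensitive. Dunfield, Garoufalidis,
Shumakovitch and Thistlethwaite \cite[Thm.~1.3]{DGST} found genus 2 mutant knots
with 14 crossings and different Khovanov homology, and Moore and Starkston
\cite{MS} extended this pair to an infinite family. As the latter authors
observe, the difference between the 14 crossing knots disappears over the field
$\F$. This is suggestive, because Bloom \cite{Bl} and Wehrli \cite{We} proved
that Khovanov homology over $\F$ is invariant under Conway mutation of knots.
More recently, Kotelskiy, Watson and Zibrowius \cite{KWZ} proved the same for
reduced Khovanov homology over any field.

Here we answer two questions raised by the examples of \cite{DGST}. The first,
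from the introduction of that paper, is whether mod 2 Khovanov homology is
preserved by genus 2 mutation. The second, due to Morton and Ryder
\cite[Sec.~3.5]{MR}, is whether satellites of Conway mutant knots can have
different Khovanov homology.

\begin{theorem}\label{thm.cables}
Let $n\ge3$ be odd and let $d\ge1$. There are Conway mutant knots $J$ and
$J^\tau$ with the following property. For all sufficiently large $p$, the
$(n,p)$-cables of $J$ and $J^\tau$ are related by one genus 2 mutation, and in
some bidegree the dimensions of their Khovanov homologies over $\F$ differ by at
least $d$.
\end{theorem}

For $p$ prime to $n$ these cables are knots. Integral Khovanov homology and
integral odd Khovanov homology \cite{ORS} each determine the mod 2 theory, so
they distinguish the cables too. The proof also shows that, for odd $n\ge3$, the
$n$-colored Khovanov homology of Cooper--Krushkal \cite{CK} and Rozansky
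\cite{Ro1} over $\F$ is not invariant under Conway mutation of knots. The
theorem of Bloom and Wehrli says that it is invariant for $n=1$.

If the two strings of the mutated tangle may be cabled differently, one example
serves for all coefficients at once. Cabled mutation, a special kind of genus 2
mutation, is recalled in Section~\ref{sub.cabled}.

\begin{theorem}\label{thm.fields}
There are knots $K$ and $K^\tau$, related by one $(2,3)$-cabled mutation, and a
bidegree $(i,j)$, such that for every field $k$
\[
\Kh^{i,j}(K;k)\cong k\qquad\text{and}\qquad \Kh^{i,j}(K^\tau;k)=0 .
\]
\end{theorem}

The proofs use no computer calculation. The examples contain long twist regions
and are presumably far from the smallest. We control their homology only in a
range of bidegrees, so we make no claim about total dimensions. Our proof of
Theorem~\ref{thm.cables} needs characteristic 2. More generally, it shows that
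$(l,r)$-cabled mutation can change mod 2 Khovanov homology whenever $l,r\ge2$ are
not both even (Remark~\ref{rem.lr}). We do not settle the other cases.

\begin{question}
Is mod 2 Khovanov homology of knots preserved by $(l,r)$-cabled mutation when
$l=1$, or when $l$ and $r$ are both even?
\end{question}

Both theorems come from the braid $\sigma_2\sigma_3\sigma_1^{-1}\sigma_2^{-1}$
and its reverse. When these braids are placed between categorified Jones--Wenzl
projectors, their complexes reduce to the same square of saddle maps. In each
case the square commutes up to homotopy, but the two homotopies differ by a
nonzero class, which carries a dot once around a loop through all four
projectors. This gives two links with different homology. The rest of the
argument adds twist regions that turn these links into cabled mutant knots, and
then into cables of Conway mutants, without losing the difference.

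We now say where the tools come from. The two limits of a long twist are due to
Rozansky \cite{Ro1,Ro2}; see also Willis \cite{Wi}. We prove the versions that
we need. Lemma~\ref{lem.adequate} is a form of the known description of the two
extreme quantum degrees of a semiadequate diagram \cite{AP,PS}. The splitting in
characteristic 2 used in Lemma~\ref{lem.satellite} goes back to Shumakovitch
\cite{Sh}, and was developed for cobordisms and arc algebras by Wehrli \cite{We}
and Cohen \cite{Co}. Homotopies that move a dot along a link also play a central
role in \cite{We}.

\section{Ribbons and twist regions}

This section fixes conventions and describes the complexes of long negative and
long positive twists in their highest homological degrees. We work over a field
$k$. None of our bounds on numbers of twists depends on $k$.

\subsection{Cabled mutation}\label{sub.cabled}
An \emph{$n$-ribbon} is a band carrying $n$ parallel strands. Consider a link
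diagram that meets the boundary of a square in four groups of points: $\NW$ and
$\NE$ on the top edge, and $\SW$ and $\SE$ on the bottom edge. The western groups
have $l$ points each and the eastern groups have $r$ points each. Let $\tau$ be
the rotation through $\pi$ about the horizontal axis of the square. If the inside
of the square is a braid, read from top to bottom, then $\tau$ reverses the braid
word.

Suppose that the outside consists of an $l$-ribbon from $\NW$ to $\SW$ and an
$r$-ribbon from $\NE$ to $\SE$, forming the blackboard cable of a 2-string tangle
diagram. Applying $\tau$ to the inside is then an \emph{$(l,r)$-cabled mutation}.
The inside ball and the two ribbons lie in a genus 2 handlebody over which $\tau$
extends as the hyperelliptic involution, so this is a genus 2 mutation
\cite[Lem.~2.12]{DGST}. Any tangle made of two ribbons can be isotoped to a
blackboard cable, after adding a half twist to each ribbon if necessary.

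\subsection{Conventions}
Let $A=k[x]/(x^2)$. We use Bar-Natan's category of dotted cobordisms \cite{BN1},
together with delooping and Gaussian elimination \cite{BN2}. A saddle has degree
$1$ and a dot has degree $2$, so our quantum grading $q$ runs opposite to
Khovanov's. The homological grading is $h$, and $t^uq^v$ denotes a shift by
$(u,v)$. With $e_i$ the Temperley--Lieb generators, the braid generators have
complexes
\[
\sigma_i=[\,1\to tq^{-1}e_i\,],\qquad \sigma_i^{-1}=[\,t^{-1}q\,e_i\to1\,].
\]
The complex $C(D)$ of any other diagram $D$ is defined up to an overall shift,
which we specify as we go. We write $H^{h,q}(D)$ for its homology, and keep
$\Kh^{i,j}$ for the usual normalization.

A \emph{flat} tangle has no crossings or circles, and a \emph{turnback} is an arc
joining adjacent endpoints. If $X$ and $Y$ are flat tangles with $R$ arcs and
$\bar X$ is the reflection of $X$, then $\Hom(X,Y)=q^R\,C(\bar X\cup Y)$, where
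each circle contributes $q^{-1}A$. So the lowest degree in $\Hom(X,Y)$ is $R$
minus the number of circles. It is positive unless $X=Y$.

Let $\Delta_m$ be the positive full twist on $m$ strands, and let $U$ be a
diagram with one turnback and $m-2$ through strands. Pulling the turnback through
the twist gives
\begin{equation}\tag{$*$}\label{eq.pull}
\Delta_m^{\pm1}\,U\simeq\bigl(t^{2(m-1)}q^{\mu}\bigr)^{\pm1}\,U\,\Delta_{m-2}^{\pm1},
\end{equation}
where $\mu$ depends only on $m$. To find the shift, orient one leg of the
turnback against the other $m-1$ strands. Then $\Delta_m$ has $2(m-1)$ negative
crossings and $\Delta_{m-2}$ has none.

\subsection{Negative twists}
Resolving the extra crossings as the identity includes the complex of
$\Delta_n^{-N}$ into that of $\Delta_n^{-N-1}$. A \emph{box} on $n$ strands
stands for the union of these complexes. It is Rozansky's model \cite{Ro1} of the
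categorified Jones--Wenzl projector. A \emph{network} is a link diagram
containing finitely many boxes. Its complex is bounded above in $h$.

\begin{lemma}\label{lem.box}
A network with a turnback attached to a box is acyclic. For any network and any
$h_0$, the homology in degrees $h\ge h_0$ is unchanged if each box is replaced by
a braid $\Delta_n^{-N}\gamma$, where $N$ is sufficiently large and $\gamma$ is an
arbitrary negative braid.
\end{lemma}

\begin{proof}
The complex of a negative braid lies in $h\le0$. So by \eqref{eq.pull},
$\Delta_n^{-N}$ with a turnback attached is equivalent to a complex in
$h\le-2N$. This gives the first claim in the limit. The quotient of
$\Delta_n^{-N}\gamma$ by its subcomplex $\Delta_n^{-N}$ is filtered by complexes
of this kind, shifted downward in $h$. This gives the second claim.
\end{proof}

In particular a box absorbs adjacent negative crossings, and it absorbs an
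adjacent box on some or all of its strands. We may therefore duplicate a box and
slide the copy along a ribbon. An isotopy of part of a network changes the
homology only by a shift, and this shift does not depend on the rest of the
network.

Let $X$ and $Y$ be tangles with the same endpoints, and suppose that boxes are
assigned to some disjoint groups of consecutive endpoints. We write $E(X,Y)$ for
the complex of morphisms from $X$ to $Y$ with the boxes attached to $Y$. Up to
shift, it is the complex of the network obtained by joining $\bar X$ to $Y$
through the boxes.

\begin{lemma}\label{lem.adequate}
Let $X$ and $Y$ be flat, and let $\delta$ be the lowest degree in $\Hom(X,Y)$.
Then $E(X,Y)$ lies in $q\ge\delta$. Suppose further that each circle of
$\bar X\cup Y$ passes through each box at most once. Then:
\begin{enumerate}
\item In $q\le\delta+1$, the complex is one-dimensional and lies in bidegree
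$(0,\delta)$.
\item In $q=\delta+2$, there is no homology with $h\le-2$.
\item In bidegree $(-1,\delta+2)$, the complex has one generator for each
crossing in the boxes. A cycle is not a boundary if, for some two circles, it
involves exactly one crossing between those circles.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a state in which $\ell$ crossings have the resolution $e_i$. It is
shifted by $t^{-\ell}q^\ell$ and has at most $\ell$ more circles than
$\bar X\cup Y$, so it lies in $q\ge\delta$.

Under the further hypothesis, every crossing joins two different circles. A state
with $\ell\ge1$ then has at most $\ell-2$ more circles than $\bar X\cup Y$, with
equality exactly when all $\ell$ crossings join the same two circles. This proves
(1). It also shows that the part of the complex with $q=\delta+2$ and $h\le-1$ is
a direct sum over pairs of circles. The summand for a pair is the simplicial
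chain complex of the simplex whose vertices are the crossings between them, with
the vertices in $h=-1$. This proves (2) and (3).
\end{proof}

\subsection{Positive twists}
Write $m=2f+\epsilon$ with $\epsilon\in\{0,1\}$. Let $\cB_m$ be the set of flat
tangles with $m$ endpoints on top and $\epsilon$ on the bottom. The flat
$(m,m)$-tangles with $\epsilon$ through strands are the products $c'\bar c$ with
$c,c'\in\cB_m$. The \emph{rainbow} $\rho\in\cB_m$ consists of $f$ nested arcs,
with the through strand, if there is one, to their right.

Let $\cH=\bigoplus_{c,c'}\Hom(c,c')$, which is Khovanov's arc algebra \cite{Kh2}.
When $m$ is odd, $x\in\cH$ denotes the central element given by a dot at the
bottom endpoint. By \eqref{eq.pull}, there is a shift $F_N$ of the complex of
$\Delta_m^N$ such that $F_Nc\simeq c$ for all $c\in\cB_m$. Its homological part
is $-N(m^2-\epsilon^2)/2$.

\begin{lemma}\label{lem.twist}
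Fix $M\ge0$. For large $N$, the complex $F_N$ is homotopy equivalent to a bounded
complex whose subcomplex $\Pi$ in degrees $h\ge-M$ is a sum of terms
\[
t^{-i}q^{f+s}\,c'\bar c,\qquad c,c'\in\cB_m,\quad s\ge i\ge0,
\]
with the following properties.
\begin{enumerate}
\item The terms with $i=0$ are the $q^fc\bar c$, each occurring once.
\item If $s=1$, then $c\ne c'$.
\item If $c=c'=\rho$ and $i>0$, then $s\ge3$ or $(i,s)=(1,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that $\Delta_m^N$ is equivalent to a bounded complex of flat
tangles in which those with $u$ through strands lie in
$h\le C_m+N(m^2-u^2)/2$, for a constant $C_m$. We induct on $m$, the case $m\le1$
being trivial. After delooping, the complex of $\Delta_m$ consists of the
identity and of flat tangles $y$ with fewer through strands, which lie in
$h\le m(m-1)$. So $\Delta_m^N$ is filtered by the identity and by complexes
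$\Delta_m^{N'}y$ with $N'<N$. If $y$ has $v$ through strands, then
\eqref{eq.pull} turns $\Delta_m^{N'}y$ into $y$ with $\Delta_v^{N'}$ inserted on
those strands, shifted up in $h$ by $N'(m^2-v^2)/2$. The claim for $v$ now gives
the claim for $m$.

Apply Gaussian elimination until every component of the differential has positive
degree. For large $N$, the claim shows that all terms of $F_N$ in $h\ge-M-1$ have
the form $c'\bar c$.

Put $\cH'=\cH$ if $m$ is even and $\cH'=\cH/(x)$ if $m$ is odd. Fix $c'$. Let $S$
be the additive functor that sends $c'$ to $k$, and sends the other elements of
$\cB_m$ and all morphisms of positive degree between elements of $\cB_m$ to zero.
Then
\[
\bigoplus_{z\in\cB_m}S(F_Nz)
\]
is a bounded complex of $\cH'$-modules. Since $F_Nz\simeq z$, its homology is the
simple module at $c'$, in bidegree $(0,0)$. A term $q^fc'\bar c$ of $F_N$
contributes the indecomposable projective module at $c$, generated in degree
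zero. A term $c''\bar c$ with $c''\ne c'$ contributes nothing. The differentials
between these projective modules have positive degree. Hence, in $h\ge-M$, we
have the minimal projective resolution of the simple module.

The algebra $\cH'$ is spanned in degree zero by its idempotents and in degree one
by saddles. This gives $s\ge i\ge0$, as well as (1) and (2). For (3) it remains
to exclude $(i,s)=(2,2)$. Such a term would be a linear relation in $\cH'$ among
the composites of two saddles $\rho\to z\to\rho$. The arcs of $\rho$ are parallel
in the disc, so a saddle on $\rho$ joins two consecutive arcs. If
$x_1,x_2,\dots$ are the dots on the successive arcs, the composites are the
elements $x_u+x_{u+1}$. These are linearly independent, even modulo the dot on
the last arc.
\end{proof}

\section{Behavior of Khovanov homology under cabled mutation}

We will follow two homology groups through a sequence of modifications of a
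network.

\begin{definition}
A bigraded complex, or a network $\Gamma$ with a chosen grading, is
\emph{admissible} if $H^{h,q}=0$ whenever $h\ge0$, $q<0$ and $(h,q)\ne(2,-2)$. We
then put
\[
a(\Gamma)=\dim H^{2,-2}(\Gamma),\qquad b(\Gamma)=\dim H^{0,0}(\Gamma).
\]
\end{definition}

\subsection{Reversing a braid between boxes}
Let $l,r\ge2$ and consider braids on $l+r$ strands. Index the generators so that
$\sigma_1,\sigma_2,\sigma_3$ involve the last two of the $l$ western strands and
the first two of the $r$ eastern strands. Put
\[
T=\sigma_2\sigma_3\sigma_1^{-1}\sigma_2^{-1},\qquad
T^\tau=\sigma_2^{-1}\sigma_1^{-1}\sigma_3\sigma_2 .
\]
Assign a box to each of $\NW,\NE,\SW,\SE$. Let $\Gamma_0$ and $\Gamma_0^\tau$ be
the networks with complexes $E(T,T)$ and $E(T,T^\tau)$. They are the closures of
$T^{-1}QTQ$ and $T^{-1}QT^\tau Q$, where $Q$ is a pair of boxes side by side.

\begin{proposition}\label{prop.base}
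The networks $\Gamma_0$ and $\Gamma_0^\tau$ are admissible, and both have $a=1$.
However, $b(\Gamma_0)=1$ and $b(\Gamma_0^\tau)=0$.
\end{proposition}

\begin{proof}
Put $D_0=1$, $D_1=e_2$ and $D_2=e_2e_1e_3e_2$, and also
\[
U_\NW=e_1e_2,\qquad U_\NE=e_3e_2,\qquad U_\SW=e_2e_1,\qquad U_\SE=e_2e_3 .
\]
Each $U_c$ has a turnback at the box $c$.

We first simplify $T$, whose cube is
$(1\to e_2)(1\to e_3)(e_1\to1)(e_2\to1)$. The states with first entry $1$ and
third entry $e_1$ form a quotient complex and have a turnback at $\NW$. The
states with second entry $e_3$ and fourth entry $1$ form a subcomplex and have a
turnback at $\SE$. By Lemma~\ref{lem.box}, we may discard both families in either
argument of $E$. Nine states remain:
\[
t^{-1}q\,(e_2\oplus e_2e_1e_2)\longrightarrow
e_2e_2\oplus D_0\oplus D_2\oplus U_\NE\oplus U_\SW\longrightarrow
tq^{-1}(e_2\oplus e_2e_3e_2).
\]
The four outer terms are copies of $D_1$. On the left, $e_2$ maps to $D_0$ and
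$U_\NE$, while $e_2e_1e_2$ maps to $D_2$ and $U_\SW$. Both map isomorphically to
the summand $qD_1$ of $e_2e_2\cong qD_1\oplus q^{-1}D_1$. On the right, $e_2$
receives maps from $D_0$ and $U_\SW$, while $e_2e_3e_2$ receives maps from $D_2$
and $U_\NE$. Both receive an isomorphism from $q^{-1}D_1$. Two Gaussian
eliminations therefore leave the complex $V$ below. Reflecting it gives the
corresponding complex $V^\tau$ for $T^\tau$:
\begin{align*}
V&=[\,t^{-1}qD_1\to D_0\oplus D_2\oplus U_\NE\oplus U_\SW\to tq^{-1}D_1\,],\\
V^\tau&=[\,t^{-1}qD_1\to D_0\oplus D_2\oplus U_\SE\oplus U_\NW\to tq^{-1}D_1\,].
\end{align*}
In each, all eight components of the differential are nonzero multiples of
saddles.

Filter $E(V,V)$ and $E(V,V^\tau)$ by the number $p$, defined as the homological
degree of the target term minus that of the source term. Pieces involving a $U_c$
are acyclic. Lemma~\ref{lem.adequate} applies to each $E(D_i,D_j)$, with
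$\delta=|i-j|$. So in both cases the part of the first page with $q\le0$ is as
follows.
\begin{itemize}
\item For $p<0$ it is zero.
\item For $p=0$ it has a basis of four identity maps, in bidegree $(0,0)$.
\item For $p=1$ it has a basis of four saddles, in bidegree $(1,0)$.
\item For $p=2$ it is $k$ in bidegree $(2,-2)$, together with classes in
bidegrees $(1,0)$ and $(2,0)$.
\end{itemize}
Thus both networks are admissible with $a=1$. A combination of the four identity
maps is killed by $d_1$ when it commutes with the four saddles among the $D_i$.
Such combinations form a space of dimension at most one, and a nonzero one has
all four coefficients nonzero. In $E(V,V)$ the identity of $V$ is a cycle, so
$b(\Gamma_0)=1$.

Now let $\phi\in E(V,V^\tau)$ be a nonzero combination killed by $d_1$. We show
that $d_2\phi\ne0$. The boundary of $\phi$ has four nonzero components. They are
multiples of the saddles from the first $D_1$ to $U_\NW$ and $U_\SE$, and of the
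saddles from $U_\NE$ and $U_\SW$ to the last $D_1$. In each box $c$, choose a
crossing between the two strands joined by the turnback of $U_c$. Write $e_cX$
for the result of attaching to $X$ the state in which only this crossing has the
non-identity resolution. Then $e_cD_1=U_c$, and $e_cU_c$ is $U_c$ together with a
circle. The saddle $D_1\to e_cD_1$ is the generator of
Lemma~\ref{lem.adequate}(3) belonging to the chosen crossing. Denote it by $[c]$,
regarded as a map from the first $D_1$ to the last.

For $c=\NW,\SE$, let $g_c\colon D_1\to e_cU_c$ be the saddle together with the
birth of the circle. The differential of the box merges the circle with the
turnback, and gives the saddle $D_1\to U_c$. The differential of $V^\tau$ merges
the circle with another arc, and gives a nonzero multiple of $[c]$.

For $c=\NE,\SW$, let $g_c\colon U_c\to e_cD_1$ be the identity. The differential
of the box gives the saddle $U_c\to D_1$, and the differential of $V$ gives a
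nonzero multiple of $[c]$.

The boundaries of the $g_c$ have no other components. Adding suitable nonzero
multiples of the $g_c$ to $\phi$, we find that $d_2\phi$ is represented by
\[
\lambda_\NW[\NW]+\lambda_\NE[\NE]+\lambda_\SW[\SW]+\lambda_\SE[\SE],
\qquad\text{all }\lambda_c\ne0 .
\]
The four chosen crossings join four different pairs of circles of
$\bar D_1\cup D_1$. By Lemma~\ref{lem.adequate}(3), this class is nonzero on the
first page. It is not hit by $d_1$, since there is nothing with $p=1$ in bidegree
$(0,0)$. Hence $b(\Gamma_0^\tau)=0$.
\end{proof}

\subsection{Splicing ribbons}
Reversing $T$ in $\Gamma_0$ is not a cabled mutation, because the outside does
not consist of two ribbons. The next lemma lets us change the outside.

\begin{lemma}\label{lem.rainbow}
Let $\Gamma(Z)$ be a network with a slot for an $(m,m)$-tangle $Z$. Suppose that
$\Gamma(c'\bar c)$ is acyclic for all $c,c'\in\cB_m$ except $c=c'=\rho$, and that
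$\Gamma=\Gamma(q^f\rho\bar\rho)$ is admissible. Then for large $N$ the network
$\Gamma(F_N)$ is admissible, with the same $a$ and $b$ as $\Gamma$.
\end{lemma}

\begin{proof}
The complex outside the slot is bounded above in $h$. So if $M$ in
Lemma~\ref{lem.twist} is large enough, then $\Gamma(F_N)$ and $\Gamma(\Pi)$ have
the same homology in $h\ge0$. The terms with $i=0$ give a subcomplex of
$\Gamma(\Pi)$ with the homology of $\Gamma$. The quotient is filtered by acyclic
pieces and by pieces $t^{-i}q^s\Gamma$ with $i\ge1$, where $s\ge3$ or
$(i,s)=(1,2)$. Since $\Gamma$ is admissible, the only homology of the quotient
with $h\ge-1$ and $q\le0$ lies in bidegree $(1,0)$. The long exact sequence gives
the result.
\end{proof}

We use this lemma in two situations.

\emph{Splices.} Take two short pieces of $n$-ribbon, each adjacent to a box if
$n>1$. By an isotopy, pull them into facing U-turns that form $\rho\bar\rho$ with
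$m=2n$, with both boxed legs on the left. Every element of $\cB_{2n}$ other than
$\rho$ has a turnback among its first $n$ endpoints, so the lemma applies.
Replacing $\rho\bar\rho$ by $F_N$ joins the two boxed legs by one $n$-ribbon and
the other two legs by another. We call this a \emph{splice}.

\emph{Forks.} Take $m=5$, with boxes on the first two strands and on the last
three, both above and below the slot. The only element of $\cB_5$ without a
turnback at these boxes is $\rho$, so the lemma applies again. Each half of
$\rho\bar\rho$ is a \emph{fork}, at which a 3-ribbon divides into a 2-ribbon and
a single strand, and the single strand joins the two forks. Replacing
$\rho\bar\rho$ by $F_N$ removes the forks. It joins the two 3-ribbons to each
other, and the two 2-ribbons to each other.

We will always modify two networks at once, in a region where their diagrams
agree and with the same numbers of twists. The cubes of $\Gamma_0$ and
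$\Gamma_0^\tau$ carry the same overall grading shift, and this remains true after
each modification.

\subsection{Proof of Theorem~\ref{thm.fields}}
Start from Proposition~\ref{prop.base} with $(l,r)=(2,3)$. Outside the four boxes
lies the braid $T^{-1}$. It consists of a 2-ribbon $\beta$ from $\SW$ to $\NE$,
two strands from $\SE$ to $\NW$ that pass on opposite sides of $\beta$, and a
fifth strand $\eta$ from $\SE$ to $\NE$. We make three changes.

First, put a box on the two strands from $\SE$ to $\NW$, next to the box $\SE$,
which absorbs it. These two strands are parallel just after the new box and just
before the box $\NW$. Splice these two pieces of ribbon. The result is a 2-ribbon
$\alpha$ from $\SE$ to $\NW$, together with some closed strands.

Second, join each closed strand to $\eta$ by a splice with $n=1$. Now the
3-ribbon leaving $\SE$ forks into $\alpha$ and $\eta$, and the 3-ribbon leaving
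$\NE$ forks into $\beta$ and $\eta$.

Third, shrink the arc $\eta$, dragging one fork and its two ribbons along. When
the forks are adjacent, turn one about $\eta$ until together they form
$\rho\bar\rho$ with $m=5$. Slide copies of the boxes along the four ribbons up to
the forks, and replace $\rho\bar\rho$ by $F_N$.

The outside now consists of a 2-ribbon from $\NW$ to $\SW$ and a 3-ribbon from
$\NE$ to $\SE$, carrying boxes. After adding negative half twists next to the
boxes if necessary, it is isotopic to a blackboard cable. By
Lemmas~\ref{lem.box} and~\ref{lem.rainbow}, the two networks are still
admissible, with $b=1$ and $b=0$.

Every component passes through the 3-ribbon. So there is a negative braid
$\gamma$ on the three eastern strands such that putting $T\gamma$ inside gives a
single component. Replace each box by a large number of negative full twists,
which we count as part of the framing of the outside ribbons. Let $K$ be the
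resulting knot with $T\gamma$ inside. Let $K^\tau$ be its $(2,3)$-cabled mutant,
which has $\gamma^\tau T^\tau$ inside. Both $\gamma$ and $\gamma^\tau$ are
negative braids adjacent to boxes, so Lemma~\ref{lem.box} gives
\[
H^{0,0}(K)\cong k,\qquad H^{0,0}(K^\tau)=0 .
\]
Orient both knots so that the inside braid points downward. The two diagrams then
have equally many positive crossings and equally many negative crossings. Hence
our bidegree $(0,0)$ is the same Khovanov bidegree $(i,j)$ for both. No choice in
the construction depended on $k$. \qed

\subsection{Replacing a closed strand by ribbons}
For Theorem~\ref{thm.cables}, all ribbons must have the same width $n$, so forks
are not available. Instead we replace a closed strand by three $n$-ribbons
twisted together. From now on $k=\F$, the number $n\ge3$ is odd, and $m=3n$. Let
$Y$ be three boxes on $n$ strands each, placed side by side.

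\begin{lemma}\label{lem.satellite}
Let $\Gamma$ be an admissible network, and let $L$ be a component that meets no
box. Let $\Gamma_N$ be obtained by replacing $L$ with its blackboard $m$-cable
and inserting $F_NY$. For large $N$ and a suitable grading, $\Gamma_N$ is
admissible and
\[
a(\Gamma_N)=w\,a(\Gamma),\qquad b(\Gamma_N)=w\,b(\Gamma)+w'a(\Gamma).
\]
Here $w\ge2$ and $w'\ge0$ depend only on $n$ and $N$, and the grading shift
depends only on $n$ and the diagram along $L$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem.rainbow}, we may replace $F_N$ by $\Pi$, with $M$ large. We
will express the resulting complex as a tensor product.

\emph{Step 1: splitting off the dot.} Let $\nu$ send a dotted cobordism to the
sum of the cobordisms obtained by erasing one dot. Over $\F$ this respects the
local relations and is a derivation, with $\nu^2=0$ and $\nu(x)=1$. The identity
$y=\nu(xy)+x\nu(y)$ shows that $\cH=\widetilde\cH\otimes A$ as algebras, where
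$\widetilde\cH=\ker\nu$. Hence the endomorphism algebra of
$\bigoplus_{c,c'}c'\bar c$ is
\[
\Lambda=\cH\otimes_A\cH^{\mathrm{op}}=\widetilde\cH\otimes\cH^{\mathrm{op}},
\]
with $\widetilde\cH$ acting on $c'$ and $\cH^{\mathrm{op}}$ on $\bar c$. In the
same way $C(\Gamma)=A\otimes\widetilde C$ as complexes, where $A$ acts by a dot
on $L$. The complex $\widetilde C$ is admissible, with the same $a$ and $b$ as
$\Gamma$.

Let $G$ be the sum, over $c$ and $c'$, of the complexes of the networks with
$c'\bar c\,Y$ inserted in the cable. It is a complex of $\Lambda$-modules.
Regarding $\Pi$ as a bounded complex of projective $\Lambda$-modules, the complex
we want is $\Pi\otimes_\Lambda G$. Its homology depends only on the class of $G$
in the derived category of $\Lambda$-modules.

\emph{Step 2: sliding.} Slide $c'$ away from $\bar c$ along the cable, leaving a
single strand behind it, until it reaches the other side of $Y$. At every stage
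the sum over $c$ and $c'$ is a complex of modules over
$\widetilde\cH\otimes\cH^{\mathrm{op}}=\Lambda$. We claim that passing $c'$
across one strand changes its class in the derived category only by a shift.

This is a local statement. In a disc, let $X(c')$ be the tangle in which the
strand crosses the $m$ upper ends of $c'$. Let $X'(c')$ be the tangle in which it
crosses the single lower end. They are related by $f$ Reidemeister II moves, so
the shift between them is independent of $c'$. Summing over $c'$, Khovanov's
construction \cite{Kh2} gives bounded complexes $X$ and $X'$ of bimodules over
$\cH$ and the arc algebra of the disc. They are projective over the latter
algebra, and gluing on the rest of the network is a tensor product over it. So it
suffices to show that $X$ and $X'$ are isomorphic, up to shift, in the derived
category of bimodules.

Attach to the disc a crossing that cancels the crossing of $X'(c')$. This
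operation is an equivalence of the derived category, with inverse given by the
opposite crossing. Both tangles are now isotopic to the flat tangle consisting of
$c'$ and a separate arc. So each complex has homology in a single homological
degree, and is isomorphic in the derived category to its homology bimodule. It
remains to see that the isotopies respect the action of $\cH$ on homology. For
saddles, this is the invariance up to homotopy of tangle cobordism maps under
isotopy \cite{BN1}, which has no sign ambiguity over $\F$. For dots, it holds
because a dot can be moved through crossings to the boundary, up to homotopy.
Saddles and dots generate $\cH$, so the claim follows.

At the end of the slide, the diagram is $\Gamma$ with the $(1,1)$-tangle
$\bar c\,Yc'$ inserted in $L$. Up to a fixed shift, its complex is
\[
E(c,c')\otimes_AC(\Gamma)=E(c,c')\otimes\widetilde C,
\qquad\text{where } E(c,c')=\Hom(c,Yc').
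\]
So, suitably graded, $\Pi\otimes_\Lambda G$ has the homology of
$W\otimes\widetilde C$, where
\[
W=q^{-f}\,\Pi\otimes_\Lambda\bigoplus_{c,c'}E(c,c').
\]

\emph{Step 3: counting.} The complex $W$ lies in $h\le0$. It is filtered by
pieces $t^{-i}q^sE(c,c')$, one for each term of $\Pi$. By
Lemmas~\ref{lem.adequate} and~\ref{lem.twist}(2), the pieces with $i>0$ lie in
$q\ge2$. A piece $E(c,c)$ with $i=0$ is acyclic if $c$ has a turnback at one of
the three boxes. Otherwise no arc of $c$ has both ends at one box, and
Lemma~\ref{lem.adequate}(1) applies with $\delta=0$.

Hence the homology of $W$ in $q\le1$ is $\F^w$, in bidegree $(0,0)$, where $w$
counts the $c\in\cB_m$ with no turnback at a box. One such $c$ has its through
strand at the far left, $(n-1)/2$ arcs from the first box to each of the other
two, and $(n+1)/2$ arcs between the second box and the third. Its left-right
reflection is another, so $w\ge2$. The lemma now follows from the K\"unneth
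formula, with $w'=\dim H^{-2,2}(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cables}}
For two admissible networks with equal $a$, call the difference of their values
of $b$ the \emph{gap}. Splices preserve the gap, and Lemma~\ref{lem.satellite}
multiplies it by $w\ge2$. Both operations keep the two values of $a$ equal.

Start from Proposition~\ref{prop.base} with $l=r=n$, where the gap is $1$. Add
$d$ split unknots to the outside. Each one tensors the complex with $A$, which
preserves admissibility, $a$ and $b$.

Splice the pieces of ribbon just outside the boxes $\NW$ and $\SW$, and likewise
those just outside $\NE$ and $\SE$. The outside now consists of two $n$-ribbons
and at least $d$ closed strands that meet no box. Apply
Lemma~\ref{lem.satellite} to each closed strand in turn. It is replaced by three
closed $n$-ribbons, each carrying a box. Then splice each closed ribbon into the
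ribbon from $\NE$ to $\SE$. After adding negative half twists next to the boxes
if necessary, we can isotope the outside to the blackboard $n$-cable, with boxes,
of a 2-string tangle diagram $S$. The strings of $S$ join $\NW$ to $\SW$ and
$\NE$ to $\SE$. The gap is now at least $2^d$.

Next rotate the whole of the second network by $\tau$, which does not change its
homology. The two networks now agree inside, where both contain $T$, and outside
they are the cables of $S$ and $S^\tau$. Repeat the previous paragraph on the
inside, this time splicing $\NW$ to $\SE$ and $\NE$ to $\SW$, and splicing the
closed ribbons into either of these two. The inside becomes the blackboard
$n$-cable, with boxes, of a 2-string tangle diagram $S'$. The gap does not
decrease.

By our choice of endpoints, $J=S'\cup S$ and $J^\tau=S'\cup S^\tau$ are knots,
and they are Conway mutants. Their diagrams have equally many positive crossings
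and equally many negative crossings. Our two networks are the $n$-cables of these
diagrams with boxes inserted. In particular, the $n$-colored Khovanov homologies
of $J$ and $J^\tau$ differ.

Finally, replace every box by $\Delta_n^{-N}$ with $N$ large. Next to one box in
the common part, insert $(\sigma_1\cdots\sigma_{n-1})^{-u}$ with $u\ge0$, the
generators now being those of the ribbon. We obtain the $(n,-p)$-cables of $J$
and $J^\tau$, for the same $p$, and every sufficiently large $p$ arises as $u$
varies. These cables are related by an $(n,n)$-cabled mutation. By
Lemma~\ref{lem.box}, the dimensions of their groups $H^{0,0}$ differ by at least
$2^d\ge d$. The two diagrams again have the same numbers of positive and negative
crossings, so this is a difference in a single Khovanov bidegree. Passing to
mirror images replaces $-p$ by $p$ and completes the proof. \qed

\begin{remark}\label{rem.lr}
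The treatment of the outside in this proof works for any $l\ge2$ and any odd
$r\ge3$, using Lemma~\ref{lem.satellite} with $n=r$. Keep $T$ inside, and add
negative crossings next to the two lower boxes until there is one component, as
in the proof of Theorem~\ref{thm.fields}. This gives $(l,r)$-cabled mutant knots
with different mod 2 Khovanov homology.
\end{remark}

\end{document}
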